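\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bs}{\bar s}

\title{A moment approach to the estimation of a mean pattern\\
under random diffeomorphisms of unknown law}
\author{Claude}
\date{Autonomous unpublished manuscript}

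\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a mean pattern from $n$ curves or images, each of which
has undergone a random diffeomorphism and a random change of intensity and is
observed in white noise of fixed level. The joint law of these perturbations is
unknown and nonparametric, and the individual deformations cannot be estimated.
We show that the problem is governed by a comparison between the H\"older exponent
$s$ of the pattern and the exponent $\beta>1$ of the perturbations. If $s<\beta$,
almost every pattern is determined by a fixed number of moments and can be
estimated at a polynomial rate, in any dimension and uniformly over all laws of the
perturbations. So can the joint covariance of deformation and intensity. The
exponent of this rate is explicit, but we do not determine the optimal one. If
$s>\beta$, no nonconstant pattern is identifiable, except for curves without
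intensity variation. For such curves, under a mild identifiability condition, the
local minimax risk away from the critical points is exactly of order
$(\log\log n/\log n)^{2s}$. A single estimator attains all the upper bounds.
\end{abstract}

\section{Introduction}

\subsection{Model and objectives}

Curves and images recorded on different individuals usually depart from a common
shape in two ways: their domain is deformed, and their intensity fluctuates.
Following Grenander's pattern theory \cite{Gre}, we describe such data on the torus
$\T=\R^d/\Z^d$ by
\begin{equation}\label{model}
dY_m(x)=(f+Z_m)\bigl(\phi_m^{-1}(x)\bigr)\,dx+\varepsilon\,dW_m(x),
\qquad x\in\T,\quad m=1,\dots,n .
\end{equation}
Here $f$ is the mean pattern, the $\phi_m$ are random diffeomorphisms, the $Z_m$
are random functions, and the $W_m$ are independent white noises. The level
$\varepsilon>0$ is known and stays fixed as $n\to\infty$. The laws of $Y_m$ given
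different values of $(\phi_m,Z_m)$ are mutually absolutely continuous, so a
random deformation cannot be recovered, however many other images are available.

Bigot and Gadat \cite{BG} treated the case where $Z_m=0$ and $\phi_m$ is a shift of
the circle with a known density. They showed that estimating $f$ is then a
deconvolution problem. They left open the case of an unknown law, and they closed
their paper by asking whether, for general deformations, the pattern can be
estimated consistently although the deformations cannot. The purpose of this paper
is to answer that question in model \eqref{model}, for nonparametric deformations
whose law is unknown.

\subsection{Previous work on mean pattern estimation}

For shifts of unknown law, Bontemps and Gadat \cite{BoG} obtained logarithmic upper
and lower bounds with different exponents. The same model is studied under the name
of multi-reference alignment. It is known there that generic band-limited signals
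are determined by three moments \cite{PWBRS,DFZ}, whereas special signals need many
more \cite{BRW}. Al-Ghattas et al.\ \cite{ALSS} obtained polynomial rates from
second moments, for translations of unknown law and compactly supported signals
whose Fourier transform decays polynomially. Compact Lie groups with a known law
are treated in \cite{BCG}, and dilations with a known law in \cite{YLH}. In all
these works the deformations range over a finite-dimensional group.

For nonrigid deformations, Allassonni\`ere, Amit and Trouv\'e \cite{AAT} proved
consistency in a parametric model. Methods which first align the data, such as
landmark registration \cite{KG} and Fr\'echet means \cite{BC}, are justified when
the noise in each image vanishes or the design becomes dense. At a fixed noise
level Fr\'echet means are in general inconsistent \cite{DATP}. Intensity variation
adds a difficulty even without noise. Chakraborty and Panaretos \cite{CP} proved
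that phase and amplitude can be separated for $C^1$ processes of rank one, and gave
counterexamples in rank two. We know of no earlier consistency result for
\eqref{model} with fixed noise and a nonparametric unknown law, even when $Z_m=0$.

\subsection{Parameter spaces and risk}

Functions on $\T$ are identified with periodic functions on $\R^d$. For $r>0$, the
norm $\|u\|_{C^r}$ is the sum of the sup norms of the partial derivatives of order
less than $r$, and of the H\"older seminorms of exponent $r+1-\lceil r\rceil$ of
those of order $\lceil r\rceil-1$. The pattern belongs to
$\cF=\{f:\|f\|_{C^s}\le A\}$, where $s>0$.

Fix $\beta>1$, $B>1$ and $B_Z\ge0$. Let $\cD$ be the set of diffeomorphisms $\phi$
of $\R^d$ such that $\phi-\id$ is periodic and
\[
\|\phi-\id\|_\infty\le\tfrac18,\qquad \|\phi-\id\|_{C^\beta}\le B,\qquad
\sup_x\max\bigl(\|D\phi(x)\|,\|D\phi(x)^{-1}\|\bigr)\le B .
\]

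\begin{ass}\label{ass:law}
The pairs $(\phi_m,Z_m)$ are i.i.d.\ and independent of the noise. Their law $\mu$
is carried by $\cD\times\{\|Z\|_{C^\beta}\le B_Z\}$, and it is centered:
$\E\phi(y)=y$ and $\E Z(y)=0$ for all $y$.
\end{ass}

We write $\cM$ for the set of these laws, and $P_{f,\mu}$ for the law of one
observation. No density, rank condition or independence between $\phi$ and $Z$ is
required. Centering is the usual normalization \cite{BG,KG,CP}, and the bound $1/8$
serves to give a meaning to the mean on the torus. The modes of variation of the
population are described by the covariance
\[
\Gamma_\mu(y_1,y_2)=\E\bigl[V(y_1)V(y_2)^\top\bigr],\qquad
V(y)=\bigl(\phi(y)-y,\,Z(y)\bigr)\in\R^{d+1}.
\]

To compare individual patterns we use a local minimax risk in the sense of Cai and
Low \cite{CL}. For $\Omega\subset\T$, put
\[
\cR_n(f,\Omega)=\sup_{\tilde f\in\cF}\ \inf_{\hat f}\ \max_{u\in\{f,\tilde f\}}\
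\sup_{\mu\in\cM}\ \E_{u,\mu}\sup_{\Omega}|\hat f-u|^2 .
\]
The expression \emph{almost every} refers to prevalence \cite{HSY}. A Borel subset
of $C^s$ is prevalent if there is a compactly supported random element $\xi$ of
$C^s$ such that, for every $f_0\in C^s$, the set contains $f_0+\xi$ with
probability one.

\subsection{Main result}

The estimator $(\hat f_n,\hat\mu_n)$ is defined in Section~\ref{sec:est}. It
depends only on $\cF$, $\cM$ and $\varepsilon$.

\begin{theo}\label{th:main}
Let $d\ge1$, and consider patterns with $\|f\|_{C^s}<A$.
\begin{itemize}
\item[(i)] Suppose that $s<\beta$. There are $\kappa>0$ and an integer $Q$,
depending only on $d,s,\beta$, such that for almost every $f$ and all $n$ and
$\varepsilon$,
\[
\cR_n(f,\T)+\sup_{\mu\in\cM}\E_{f,\mu}\Bigl(\|\hat f_n-f\|_\infty^2
+\|\Gamma_{\hat\mu_n}-\Gamma_\mu\|_\infty^2\Bigr)
\le C\Bigl(\frac{(1+\varepsilon)^{2Q}}{n}\Bigr)^{\kappa},
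\]
where $C$ does not depend on $n$ or $\varepsilon$.
\item[(ii)] Suppose that $s\ge\beta$, and that $d\ge2$ or $B_Z>0$. Then no
nonconstant $f$ is identifiable, and $\inf_n\cR_n(f,\T)>0$.
\item[(iii)] Suppose that $s\ge\beta$, $d=1$ and $B_Z=0$. Let $I$ be a compact
interval of positive length on which $f'$ does not vanish. Then, for large $n$,
\[
\cR_n(f,I)\ge c\,\Bigl(\frac{\log\log n}{\log n}\Bigr)^{2s}.
\]
If $f$ has a unique maximizer on $\T$ and is not constant on any interval, then
$\hat f_n$ is consistent in sup norm uniformly in $\mu$, and both $\cR_n(f,I)$ and
$\sup_\mu\E_{f,\mu}\sup_I|\hat f_n-f|^2$ are at most a constant times this rate.
\end{itemize}
In the borderline case $s=\beta$, the negative statements require that $B$ exceed a
constant depending on $f$ and $I$. In part (ii) with $d=1$ the same is required
of $B_Z$.
\end{theo}

Thus polynomial rates are generic exactly when the pattern is rougher than its
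perturbations. Part (i) has no restriction on the size of the noise, and it
separates phase from amplitude variation of arbitrary rank. Its exceptional set
cannot be removed, since $\cF$ contains smooth patterns, to which (ii) or (iii)
applies. The exponent $\kappa$ is given in \eqref{eq:const}. It is very small, and
we make no claim that it is optimal.

\subsection{Landmarks as polynomials of the image}

If the position $\phi(y)$ of a point $y$ of the pattern could be read on each
image, averaging would give $f(y)$. Noise forbids this. However, every polynomial
of the noiseless image $X=(f+Z)\circ\phi^{-1}$ has an unbiased estimator, and for
a bounded degree its variance is polynomial in the resolution. It is therefore
enough to approximate $\phi(y)$ by a polynomial of $X$ whose degree does not grow
with the accuracy.

A rough pattern carries, near each point and at each fine scale, a signature which
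a smoother perturbation cannot imitate. On a small window $\phi$ is almost affine.
We correlate $X$ with all affine copies of the signature, raise the correlation to
a fixed even power, and integrate against the Haar measure of the affine group.
The result is close to the Dirac mass at $\phi(y)$. By invariance of the Haar
measure, its normalizing constant does not depend on $\phi$, so no division by a
function of $X$ is needed and the result is a polynomial.

Some of the ingredients are known in other contexts. Fine-scale structure is used
in \cite{CM,AS} to estimate the deformation of one densely observed random field.
High even powers replace a maximum in tensor decomposition \cite{BKS}. Random
wavelet series are a standard tool for prevalence \cite{FJ}. Our logarithmic lower
bound rests on moment matching, as in \cite{LNS,BRW}, and the case $B_Z>0$ of part
(ii) is in the spirit of the counterexamples of \cite{CP}.

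\subsection{Organization of the paper}

The estimator is introduced in Section~\ref{sec:est}. Section~\ref{sec:rough} deals
with rough patterns. Section~\ref{sec:lower} contains the lower bounds for smooth
patterns, and Section~\ref{sec:curves} the matching upper bound for curves.
Section~\ref{sec:conc} lists some open problems. The proofs are gathered in the
Appendix.

\section{Estimation by matching moments}\label{sec:est}

Let $\cH$ be the Sobolev space $H^{-d}(\T)$. White noise is a Gaussian element of
$\cH$, so an observation can be written $Y=X+\varepsilon W\in\cH$. The moments of
the noiseless image are
\[
M_q(f,\mu)=\E X^{\otimes q}\in\cH^{\otimes q},\qquad q\ge1 .
\]
Let $W'$ be a further independent white noise, and set
\[
\hat M_q=\frac1n\sum_{m=1}^n\E_{W'}(Y_m+i\varepsilon W')^{\otimes q},\qquad
v_q^2=\E\bigl(A+B_Z+\varepsilon\|W\|_\cH+\varepsilon\|W'\|_\cH\bigr)^{2q}.
\]
The tensor $\hat M_q$ is real by the symmetry of $W'$. Sequences of moments are
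compared through
\[
\rho(M,\tilde M)=\sum_{q\ge1}2^{-q}v_q^{-1}\|M_q-\tilde M_q\|_{\cH^{\otimes q}} .
\]
With the uniform topology on functions and the weak topology on laws,
$\cF\times\cM$ is compact and $M$ is continuous for $\rho$. Fix a dense sequence in
$\cF\times\cM$. We define $(\hat f_n,\hat\mu_n)$ as its first element at which
$\rho(\hat M,M(\cdot))$ is within $n^{-1/2}$ of its infimum.

\begin{prop}\label{prop:est}
For all $(f,\mu)\in\cF\times\cM$,
$\E_{f,\mu}\,\rho\bigl(M(\hat f_n,\hat\mu_n),M(f,\mu)\bigr)^2\le 9/n$.
This remains true if $\cF$ is replaced by a closed subset containing $f$.
\end{prop}

Upper bounds on the risk thus reduce to deterministic inequalities. Given two
parameters $(f,\mu)$ and $(\tilde f,\tilde\mu)$, we mark with a tilde everything
that refers to the second, we write $\rho=\rho(M,\tilde M)$, and we put
$\Delta_q=\max_{r\le q}\|M_r-\tilde M_r\|$. Since $\|W\|_\cH$ has Gaussian tails,
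\begin{equation}\label{eq:Delta}
\Delta_q\le\bigl(C(1+\varepsilon)\sqrt q\bigr)^q\rho .
\end{equation}
By duality, for $r\le q$ and $g_1,\dots,g_r\in H^d(\T)$,
\begin{equation}\label{eq:dual}
\Bigl|\E\prod_{l=1}^r\langle X,g_l\rangle-\E\prod_{l=1}^r\langle\tilde X,g_l\rangle\Bigr|
\le\Delta_q\prod_{l=1}^r\|g_l\|_{H^d}.
\end{equation}

\section{Textured patterns and polynomial upper bounds for the risk}\label{sec:rough}

In this section $s<\beta$. Put $\bs=\min(s,1)$, $\alpha=\min(\beta-1,1)$ and
\[
\gamma=\frac{\alpha\bs}{32}\min\Bigl(1,\frac{\beta-s}{s}\Bigr),\qquad
D_0=\frac{(d+d^2)(s+1)}{\bs}.
\]
Let $p$ be the smallest even integer such that $p\gamma\ge D_0+1$, and set
\begin{equation}\label{eq:const}
Q=2p+2,\qquad D_1=Q(s+2d+1)+1,\qquad \kappa=\gamma\bs/D_1 .
\end{equation}
To a resolution level $j$ we attach
\[
K=2^j,\qquad L=\lfloor K^{\alpha/4}\rfloor,\qquad \eta=K^{-\gamma}.
\]

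\subsection{Local filters and the texture condition}

Fix a smooth function $\psi$ supported in $(0,1)^d$, with $\int\psi^2=1$, which is
orthogonal to the polynomials of degree less than $\beta$. A \emph{filter} of level
$j$ is a function
\[
h(z)=K^{d+s}L^{-d}\sum_{k\in\{0,\dots,L-1\}^d}b_k\,\psi(Kz-k),\qquad |b_k|\le1 .
\]
For a continuous function $u$ on $\T$, define
\[
G_hu(x,J)=\int_{\R^d}u(x+Jz)h(z)\,dz,\qquad (x,J)\in\T\times GL_d(\R).
\]
We use the sets
\begin{align*}
\cE_i&=\{(x,J):\ \|J\|\le2B^i,\ \|J^{-1}\|\le2B^i\},\qquad 0\le i\le4,\\
U_y&=\{(x,J):\ \dist(x,y)\le K^{-1/2},\ \|J-\Id\|\le1/2\}\subset\cE_0 .
\end{align*}

\begin{ass}\label{ass:texture}
There is $j_0$ such that, for every $j\ge j_0$ and every grid point
$y\in K^{-1}\Z^d/\Z^d$, some filter $h=h_y$ of level $j$ satisfies
\[
G_hf(y,\Id)\ge2\eta\qquad\text{and}\qquad
|G_hf|\le\eta^3\quad\text{on }\cE_4\setminus U_y .
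\]
\end{ass}

A pattern satisfying Assumption~\ref{ass:texture} will be called \emph{textured}.
The condition says that each small patch of $f$ can be told apart from the affine
images of the other patches. The filters appear only in the analysis, and the
estimator does not use them.

Let $\zeta_{j,k}$, for $j\ge1$ and $k\in(\Z/2^j\Z)^d$, be independent uniform signs,
and put
\[
\xi(x)=\sum_{j\ge1}j^{-2}\,2^{-js}\sum_{k\in\Z^d}\zeta_{j,k}\,\psi(2^jx-k).
\]

\begin{prop}\label{prop:generic}
For every $f_0\in C^s$, the pattern $f_0+\xi$ is textured with probability one. The
textured patterns form a prevalent subset of $C^s$.
\end{prop}

\subsection{Polynomial landmarks}

A deformation $\phi\in\cD$ acts on $\T\times GL_d(\R)$ by the bijection
\[
\Phi(x,J)=\bigl(\phi(x),D\phi(x)J\bigr).
\]
Both $\Phi$ and $\Phi^{-1}$ map $\cE_i$ into $\cE_{i+1}$. They also preserve
\[
\fm(dx,dJ)=|\det J|^{-d-1}\,dx\,dJ,
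\]
because $dx$ is multiplied by $|\det D\phi(x)|$ and $dJ$ by $|\det D\phi(x)|^d$.
The next proposition, which does not require any texture, shows that the
correlations almost commute with this action. It is here that $s<\beta$ is needed.

\begin{prop}\label{prop:equiv}
For all large $j$, all filters $h$ of level $j$, and all $u\in\cF$, $\phi\in\cD$
and $\|Z\|_{C^\beta}\le B_Z$, the image $X=(u+Z)\circ\phi^{-1}$ satisfies
\[
\bigl|(G_hX)\circ\Phi-G_hu\bigr|\le\eta^3\qquad\text{on }\cE_4 .
\]
\end{prop}

Now let $f$ be textured, let $y$ be a grid point, and take $h=h_y$. For a continuous
function $X$ and $i\in\{1,3\}$, define a nonnegative measure on $\T$ by
\begin{equation}\label{eq:Lambda}
\Lambda_i[X](S)=\frac1{N_y}\int_{\cE_i}\mathbf 1_{\{x\in S\}}\,(G_hX)^p\,d\fm,
\qquad N_y=\int_{U_y}(G_hf)^p\,d\fm .
\end{equation}
This measure is a homogeneous polynomial in $X$, and its degree $p$ does not depend
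on $j$.

\begin{prop}\label{prop:landmark}
Let $f\in\cF$ be textured. For all large $j$, all $\phi\in\cD$ and
$\|Z\|_{C^\beta}\le B_Z$, and $i\in\{1,3\}$, the image $X=(f+Z)\circ\phi^{-1}$
satisfies
\[
\bigl|\Lambda_i[X](\T)-1\bigr|\le C\eta,\qquad
\int\dist\bigl(x,\phi(y)\bigr)\,\Lambda_i[X](dx)\le C\eta .
\]
\end{prop}

\subsection{A stability inequality}

The following theorem is the core of the paper. The competing pattern $\tilde f$
is arbitrary, and in particular it need not be textured.

\begin{theo}\label{th:stab}
Let $s<\beta$ and let $f\in\cF$ be textured. For all $\tilde f\in\cF$ and all
$\mu,\tilde\mu\in\cM$,
\[
\|f-\tilde f\|_\infty+\|\Gamma_\mu-\Gamma_{\tilde\mu}\|_\infty\le C\,\Delta_Q^{\kappa},
\]
where $C$ depends only on $d,s,A,\beta,B,B_Z,\psi$ and $j_0$. Moreover,
$P_{f,\mu}=P_{\tilde f,\tilde\mu}$ implies $(f,\mu)=(\tilde f,\tilde\mu)$.
\end{theo}

In particular, the first $Q$ moments determine almost every pattern, at all
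resolutions at once. This is an analogue, for the diffeomorphism group, of the fact
that three moments determine a generic signal under random shifts.

\section{Lower bounds for smooth patterns}\label{sec:lower}

When $s\ge\beta$, the pattern itself can be used to build admissible deformations.
For images, one can slide along its level sets. For curves, one can imitate a local
change of intensity, which enters the model linearly.

\begin{theo}\label{th:lower}
Let $s\ge\beta$, and let $f$ be nonconstant with $\|f\|_{C^s}<A$. If $s=\beta$,
assume the conditions at the end of Theorem~\ref{th:main}.
\begin{itemize}
\item[(a)] If $d\ge2$ or $B_Z>0$, there are $\tilde f\in\cF\setminus\{f\}$ and
$\mu,\tilde\mu\in\cM$ such that $P_{f,\mu}=P_{\tilde f,\tilde\mu}$.
\item[(b)] Let $d=1$, and let $I$ be a compact interval of positive length on which
$f'$ does not vanish. There are $c,a>0$ such that, for every $k\ge1$, some
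$\tilde f\in\cF$ and $\mu,\tilde\mu\in\cM$, both with $Z=0$, satisfy
\[
\sup_I|f-\tilde f|\ge c\,k^{-s},\qquad
\mathrm{TV}\bigl(P_{f,\mu},P_{\tilde f,\tilde\mu}\bigr)^2\le e^{a^2}a^{2k}/k!\,.
\]
\end{itemize}
\end{theo}

\section{Upper bound for smooth curves}\label{sec:curves}

For curves without intensity variation, the crossing of a level can serve as a
landmark. It can still be approximated by polynomials of the image, but their degree
has to grow with the accuracy. This accounts for the logarithmic rate.

\begin{theo}\label{th:curves}
Let $d=1$, $B_Z=0$ and $s\ge\beta$. Suppose that $f\in\cF$ has a unique maximizer on
$\T$ and is not constant on any interval.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is $\rho_0>0$ such that, for all
$\tilde f\in\cF$ and $\mu,\tilde\mu\in\cM$, $\rho\le\rho_0$ implies
$\|f-\tilde f\|_\infty\le\delta$.
\item[(b)] Let $I$ be a compact interval on which $f'$ does not vanish. There is $C$
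such that, for all $\tilde f\in\cF$, $\mu,\tilde\mu\in\cM$ and $k\ge2$,
\[
\sup_I|f-\tilde f|\le C\,k^{-s}+k^{Ck}\rho .
\]
\end{itemize}
\end{theo}

\section{Conclusions and future work}\label{sec:conc}

A mean pattern can be estimated at a polynomial rate without registering any image
and without any model for the deformations, provided that it is generic and rougher
than its perturbations. For smoother patterns the problem is either not identifiable
or logarithmically hard.

Three questions are not settled here. The first is the optimal exponent in
Theorem~\ref{th:main}(i), together with the smallest number of moments that
suffices. The second is computational: $\hat f_n$ minimizes a nonconvex criterion,
and we have no polynomial-time substitute. The third concerns deformations which
are only Lipschitz. These need not be close to affine maps on small windows, so
Proposition~\ref{prop:equiv} does not apply to them.

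\appendix
\section{Appendix}

The letters $C$ and $c$ stand for positive constants which are not the same at each
occurrence. They never depend on $j$, on the grid point, or on $\tilde f$, $\mu$ and
$\tilde\mu$. We use the following standard properties of H\"older spaces.
\begin{itemize}
\item[(H1)] Let $r>1$. Composition, and inversion of maps whose Jacobian matrices
have bounded inverses, preserve boundedness in $C^r$. If $\Psi$ is bounded in $C^r$,
then $\|w\circ\Psi\|_{C^r}\le C\|w\|_{C^r}$.
\item[(H2)] A function which is bounded in $C^r$ and uniformly small is small in
$C^{r'}$ for $r'<r$.
\item[(H3)] Fix a smooth compactly supported kernel of integral one whose moments of
orders $1,\dots,\lceil\beta\rceil$ vanish. Let $u_{[K]}$ be the convolution of $u$
with this kernel rescaled to width $1/K$. If $u\in\cF$, $s<\beta$ and $K\ge1$, then
$\|u_{[K]}\|_{C^\beta}\le CK^{\beta-s}$, and $u-u_{[K]}$ has $\bs$-H\"older seminorm
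at most $CK^{\bs-s}$.
\end{itemize}
Note also that $X_{[K]}(x)=\langle X,g\rangle$ for some $g$ with
$\|g\|_{H^d}\le CK^{2d}$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For (i), let $f$ be textured, which is the case for almost every $f$ by
Proposition~\ref{prop:generic}. Apply Theorem~\ref{th:stab} with
$(\tilde f,\tilde\mu)=(\hat f_n,\hat\mu_n)$, then \eqref{eq:Delta},
Proposition~\ref{prop:est} and Jensen's inequality. This bounds the risk of the
estimator. To bound $\cR_n$, define the estimator over $\{f,\tilde f\}\times\cM$.
Either it selects the true pattern, or one of the two parameters being compared has
pattern $f$, and then Theorem~\ref{th:stab} applies again.

Le Cam's two-point inequality gives, for all $\tilde f,\mu,\tilde\mu$,
\[
\cR_n(f,\Omega)\ge\tfrac18\sup_\Omega|f-\tilde f|^2\,
\bigl(1-n\,\mathrm{TV}(P_{f,\mu},P_{\tilde f,\tilde\mu})\bigr).
\]
Part (ii) therefore follows from Theorem~\ref{th:lower}(a). The lower bound in (iii)
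follows from Theorem~\ref{th:lower}(b) with $k=\lceil3\log n/\log\log n\rceil$, for
which the total variation is at most $n^{-3/2+o(1)}$. Consistency follows from
Theorem~\ref{th:curves}(a) and Proposition~\ref{prop:est}. For the upper bounds, use
Theorem~\ref{th:curves}(b) as above, with $k=\lfloor c\log n/\log\log n\rfloor$ and
$c$ so small that $k^{Ck}\le n^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
The law of $W+iW'$ is invariant under multiplication by $e^{it}$. Expanding
$(X+\varepsilon(W+iW'))^{\otimes q}$ and averaging over $t$ removes every term except
$X^{\otimes q}$. Hence $\E\hat M_q=M_q$. Since
$\|X\|_\cH\le\|X\|_\infty\le A+B_Z$, we have $\E\|\hat M_q-M_q\|^2\le v_q^2/n$.
Minkowski's inequality gives $\E\rho(\hat M,M)^2\le1/n$. Finally, by the definition
of the estimator, $\rho(M(\hat f_n,\hat\mu_n),M)\le2\rho(\hat M,M)+n^{-1/2}$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:generic}, \ref{prop:equiv} and
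\ref{prop:landmark}}

A filter $h$ is supported in $[0,L/K]^d$, where $L/K\le K^{-1+\alpha/4}\le K^{-3/4}$.
It satisfies $\|h\|_1\le CK^s$. Subtracting a Taylor polynomial on each cell gives
\begin{equation}\label{eq:vanish}
\Bigl|\int w(z)\psi(Kz-k)\,dz\Bigr|\le CK^{-d-r}\|w\|_{C^r},\qquad
\Bigl|\int wh\Bigr|\le CK^{s-r}\|w\|_{C^r},\qquad 0<r\le\beta .
\end{equation}
Put $\delta=K^{-(s+1)/\bs}$, so that $\delta^{-(d+d^2)}=K^{D_0}$. If $u$ is bounded
in $C^s$, then
\begin{equation}\label{eq:modulus}
|G_hu(x,J)-G_hu(x',J')|\le C\|h\|_1\delta^{\bs}\le C/K
\qquad\text{when }\dist(x,x')+\|J-J'\|\le\delta .
\end{equation}
We will also use that $\gamma\le\alpha/32$, which gives $L^{-1/2}\le C\eta^4$ and
$K^{-1/2}\le\eta^4$.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The term of level $j$ in $\xi$ has $C^s$ norm at most $Cj^{-2}$. So $\xi$ is a
continuous function of the signs with values in $C^s$, and its law has compact
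support. For a given $j_0$, Assumption~\ref{ass:texture} defines a closed subset of
$C^s$, because the coefficients $b_k$ range over a compact set. It remains to prove
the first assertion.

Fix a large $j$ and a grid point, which we may take to be $y=0$ after a translation.
Condition on the signs of the other levels, and write $\zeta_k=\zeta_{j,k}$ and
\[
f=f_0+\xi=f_1+j^{-2}K^{-s}\sum_{k'\in\Z^d}\zeta_{k'}\psi(K\cdot{}-k'),\qquad
\|f_1\|_{C^s}\le C .
\]
Choose $b_k=\zeta_k$. For $(x,J)\in\cE_4$ with $x\in[-\frac12,\frac12]^d$,
\[
G_hf(x,J)=L^{-d}\sum_{k}\zeta_k\Bigl(a_k+j^{-2}\sum_{k'\in\Z^d}\zeta_{k'}a_{k,k'}\Bigr),
\]
where $k$ ranges over $\{0,\dots,L-1\}^d$ and
\[
a_k=K^{d+s}\int f_1(x+Jz)\psi(Kz-k)\,dz,\qquad
a_{k,k'}=\int\psi\bigl(Kx+J(z+k)-k'\bigr)\psi(z)\,dz .
\]
We have $|a_k|\le C$ by \eqref{eq:vanish}, and $|a_{k,k'}|\le C$. For each $k$, at
most $C$ of the $a_{k,k'}$ are nonzero.

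\emph{Fluctuations.} The double sum has at most $CL^d$ nonzero terms, and each
nonconstant monomial in the signs arises from at most $C$ of them. The variance of
$G_hf(x,J)$ is thus at most $CL^{-d}\le C\eta^8$. Bonami's inequality
\cite[Theorem 9.21]{OD} states that a polynomial $S$ of degree at most two in
independent signs satisfies $\|S\|_{L^r}\le(r-1)\|S\|_{L^2}$ for $r\ge2$. By Markov's
inequality,
\begin{equation}\label{eq:dev}
\PP\bigl(|G_hf(x,J)-\E G_hf(x,J)|>\eta^3/4\bigr)\le C_r\,\eta^{r}.
\end{equation}

\emph{Mean.} Only the terms with $k'=k+Kl$, $l\in\Z^d$, contribute to the mean. At
$(0,\Id)$ we have $a_{k,k'}=\mathbf 1_{\{k=k'\}}$, so the mean is $j^{-2}$. In
general, $a_{k,k+Kl}\ne0$ requires
\[
|K(x-l)+(J-\Id)k|\le C .
\]
This forces $|x-l|\le CL/K\le CK^{-3/4}$, hence $l=0$ and $|x|\le K^{-1/2}$. If
$(x,J)\notin U_0$ and such a term exists, then $\|J-\Id\|>1/2$, and some entry of
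$J-\Id$ has modulus at least $1/(2d)$. Say it lies in column $i$. Once the other
coordinates of $k$ are fixed, at most $C$ values of $k_i$ satisfy the last display.
So at most $CL^{d-1}$ terms contribute, and $|\E G_hf(x,J)|\le C/L\le\eta^3/4$.

\emph{Union bound.} Choose a $\delta$-net of $\cE_4\setminus U_0$ consisting of at
most $CK^{D_0}$ of its points, and add $(0,\Id)$. Apply \eqref{eq:dev} with
$r\gamma\ge D_0+d+1$ to these points, and do the same for each of the $K^d$ grid
points. In view of \eqref{eq:modulus}, and since $j^{-2}\ge3\eta$ for large $j$, both
inequalities of Assumption~\ref{ass:texture} hold at level $j$ with probability at
least $1-C/K$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Fix $(x,J)\in\cE_4$, and put $\Psi(z)=\phi^{-1}\bigl(\phi(x)+D\phi(x)Jz\bigr)$ and
$\Psi_0(z)=x+Jz$. The quantity to be bounded is
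\[
\int\bigl((u+Z)\circ\Psi-u\circ\Psi_0\bigr)\,h .
\]
The maps $\Psi$ and $\Psi_0$ are bounded in $C^\beta$ on the unit cube, and they have
the same value and the same derivative at $0$. On the support of $h$ we therefore
have $|\Psi-\Psi_0|\le C(L/K)^{1+\alpha}\le CK^{-1-\alpha/2}$, using
$(1-\alpha/4)(1+\alpha)\ge1+\alpha/2$.

Let $\theta=\alpha\bs/(4s)$ and $K'=K^{1-\theta}$, and split $u=u_{[K']}+v$. By (H1)
and (H3), the functions $(u_{[K']}+Z)\circ\Psi$ and $u_{[K']}\circ\Psi_0$ have
$C^\beta$ norm at most $C(K')^{\beta-s}$. By \eqref{eq:vanish}, their contribution is
at most
\[
C(K'/K)^{\beta-s}=CK^{-\theta(\beta-s)}\le C\eta^8 .
\]
By (H3) again, the contribution of $v\circ\Psi-v\circ\Psi_0$ is at most
\[
CK^s\,(K')^{\bs-s}\,K^{-(1+\alpha/2)\bs}=CK^{\theta(s-\bs)-\alpha\bs/2}
\le CK^{-\alpha\bs/4}\le C\eta^8 .
\]
The sum is less than $\eta^3$ for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:landmark}]
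By \eqref{eq:modulus}, $G_hf\ge\eta$ within distance $\delta$ of $(y,\Id)$. This
neighborhood lies in $U_y$. Since $\eta^p\le K^{-D_0-1}$, we obtain
\begin{equation}\label{eq:N}
N_y\ge c\,\eta^pK^{-D_0}\ge c\,\eta^{2p}K .
\end{equation}
Considering separately $t\ge\eta^2$ and $t<\eta^2$ shows that
\begin{equation}\label{eq:power}
(t+2\eta^3)^p\le(1+C\eta)\,t^p+C\eta^{2p},\qquad t\ge0 .
\end{equation}
Change variables by $\Phi$ in \eqref{eq:Lambda}. The integrand becomes
$((G_hX)\circ\Phi)^p$, the position becomes $\phi(x)$, and the domain becomes
$\Phi^{-1}(\cE_i)$. This domain contains $U_y$ and is contained in $\cE_4$, which has
finite measure.

Outside $U_y$, Assumption~\ref{ass:texture} and Proposition~\ref{prop:equiv} give
$|(G_hX)\circ\Phi|\le2\eta^3$. By \eqref{eq:N}, this part has mass at most $C/K$. On
$U_y$, we apply Proposition~\ref{prop:equiv} and \eqref{eq:power} in both directions.
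With \eqref{eq:N}, this shows that the mass of that part is $1+O(\eta)$. It is located
at points $\phi(x)$ with $\dist(\phi(x),\phi(y))\le BK^{-1/2}\le C\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:stab}}

Let $j$ be large, and suppose that
\begin{equation}\label{eq:small}
K^{D_1}\Delta_Q\le1 .
\end{equation}
We will show that the left side of the stability inequality is at most $C\eta^{\bs}$.
Fix a grid point $y$, and let $\Lambda_1,\Lambda_3$ be defined by \eqref{eq:Lambda}.
They are built from $f$, but they will also be evaluated at
$\tilde X=(\tilde f+\tilde Z)\circ\tilde\phi^{-1}$.

\medskip\noindent
\emph{Step 1: transfer of expectations.}
Call \emph{simple} a statistic $X\mapsto\int w\,d\Lambda_i[X]$ or
$X\mapsto\int X_{[K]}\,d\Lambda_i[X]$, where $w$ is deterministic and bounded by a
constant. Let $S$ be a simple statistic, a product of two of them (possibly attached
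to different grid points), or the statistic
$\iint\dist(x,x')\,\Lambda_3[X](dx)\Lambda_3[X](dx')$.

On $\cE_3$ we have $G_hX(x,J)=\langle X,g\rangle$, where $g$ is the periodization of
$|\det J|^{-1}h(J^{-1}(\cdot-x))$ and $\|g\|_{H^d}\le CK^{s+2d}$. Hence $S$ is an
integral of products of at most $Q$ linear forms of norm at most $CK^{s+2d}$. By
\eqref{eq:N}, the integrating measure has total variation at most
$C\eta^{-4p}\le CK^Q$. So \eqref{eq:dual} and \eqref{eq:small} give
\begin{equation}\label{eq:transfer}
\bigl|\E S[X]-\E S[\tilde X]\bigr|\le CK^{Q(s+2d+1)}\Delta_Q\le C/K\le C\eta^2 .
\end{equation}
Combining this with Proposition~\ref{prop:landmark}, we get
\begin{gather}
\E\Lambda_1[\tilde X](\T)\ge1-C\eta,\qquad
\E\bigl(\Lambda_3[\tilde X](\T)-1\bigr)^2\le C\eta^2,\label{eq:mass}\\
\E\iint\dist(x,x')\,\Lambda_3[\tilde X](dx)\,\Lambda_3[\tilde X](dx')\le C\eta .
\label{eq:spread}
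\end{gather}

\medskip\noindent
\emph{Step 2: the landmark follows a fixed point of $\tilde f$.}
Define a deterministic measure on $\T$ by
\[
\nu(S)=\frac1{N_y}\int_{\cE_2}\mathbf 1_{\{x\in S\}}
\bigl(|G_h\tilde f|-\eta^3\bigr)_+^p\,d\fm .
\]
Apply Proposition~\ref{prop:equiv} with $u=\tilde f$, and change variables by
$\tilde\Phi$. Since $\tilde\Phi(\cE_2)\subset\cE_3$, we have almost surely
\begin{equation}\label{eq:dom}
\Lambda_3[\tilde X]\ge\tilde\phi_\#\nu ,
\end{equation}
where $\tilde\phi_\#\nu$ is the image of $\nu$ under $\tilde\phi$. Since
$\tilde\Phi^{-1}(\cE_1)\subset\cE_2$, inequality \eqref{eq:power} with
$t=(|G_h\tilde f|-\eta^3)_+$, together with \eqref{eq:N}, gives
\[
\Lambda_1[\tilde X](\T)\le(1+C\eta)\,\nu(\T)+C/K .
\]
The first part of \eqref{eq:mass} now yields $\nu(\T)\ge1-C\eta$. The second part and
\eqref{eq:dom} yield $\nu(\T)\le1+C\eta$. Consequently the nonnegative measure
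$\Lambda_3[\tilde X]-\tilde\phi_\#\nu$ has a total mass $R$ with $\E R^2\le C\eta^2$.

The map $\tilde\phi^{-1}$ is $B$-Lipschitz on $\T$. So \eqref{eq:spread} and
\eqref{eq:dom} imply $\iint\dist(x,x')\,\nu(dx)\nu(dx')\le C\eta$, and there is a
deterministic point $\tilde y$ with $\int\dist(x,\tilde y)\,\nu(dx)\le C\eta$.

Let $0<r\le1$, and let $w$ be a function on $\T$, possibly random, with
$\|w\|_{C^r}\le C$. By Jensen's inequality, Proposition~\ref{prop:landmark} and the
above,
\begin{equation}\label{eq:eval}
\Bigl|\int w\,d\Lambda_3[X]-w(\phi(y))\Bigr|\le C\eta^r,\qquad
\Bigl|\int w\,d\Lambda_3[\tilde X]-w(\tilde\phi(\tilde y))\Bigr|\le C\eta^r+CR .
\end{equation}

\medskip\noindent
\emph{Step 3: centering identifies the point.}
Take $w(x)=(\dist(x,y)-\frac18)_+$. Then $w(\phi(y))=0$ and
$w(\tilde\phi(\tilde y))\ge\dist(\tilde y,y)-\frac14$. By \eqref{eq:transfer} and
\eqref{eq:eval}, $\dist(\tilde y,y)\le\frac14+C\eta$. For large $j$ we can thus choose
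representatives in $\R^d$ with $|\tilde y-y|\le5/16$. Then both $\phi(y)$ and
$\tilde\phi(\tilde y)$ lie within $7/16$ of $y$.

Fix a smooth periodic map $\vartheta:\R^d\to\R^d$ with $\vartheta(x)=x$ for
$|x|\le7/16$, and set
\[
T_y[X]=\int\bigl(\vartheta(x-y),\,X_{[K]}(x)\bigr)\,\Lambda_3[X](dx)\in\R^{d+1}.
\]
The images are bounded in $C^{\bs}$, so the same is true of $X_{[K]}$, and
$\|X_{[K]}-X\|_\infty\le CK^{-\bs}$. Therefore \eqref{eq:eval} gives
\begin{align}
T_y[X]&=\bigl(0,f(y)\bigr)+V(y)+e,\label{eq:T}\\
T_y[\tilde X]&=\bigl(\tilde y-y,\tilde f(\tilde y)\bigr)+\tilde V(\tilde y)+\tilde e .
\label{eq:Tt}
\end{align}
The errors are $O(\eta)$ in the first $d$ coordinates and $O(\eta^{\bs})$ in the last
one, surely for $e$ and in $L^2$ for $\tilde e$. Both $V$ and $\tilde V$ are centered.
Taking expectations and using \eqref{eq:transfer}, we find
\[
|\tilde y-y|\le C\eta,\qquad |\tilde f(\tilde y)-f(y)|\le C\eta^{\bs}.
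\]
Hence $|\tilde f(y)-f(y)|\le C\eta^{\bs}$.

\medskip\noindent
\emph{Step 4: conclusion.}
Since $\tilde V$ is Lipschitz, \eqref{eq:Tt} becomes
$T_y[\tilde X]=(0,f(y))+\tilde V(y)+O(\eta^{\bs})$, with an error measured in $L^2$.
Apply \eqref{eq:transfer} to the entries of $T_{y_1}T_{y_2}^\top$, for two grid points
$y_1$ and $y_2$. Comparing with \eqref{eq:T}, we obtain
$|\Gamma_\mu(y_1,y_2)-\Gamma_{\tilde\mu}(y_1,y_2)|\le C\eta^{\bs}$. The grid has mesh
$1/K\le\eta$, so both bounds extend to all points by H\"older continuity.

If $\Delta_Q>0$ is small enough, take the largest $j$ satisfying \eqref{eq:small}.
Then $\eta^{\bs}\le C\Delta_Q^\kappa$. If $\Delta_Q=0$, let $j\to\infty$. In the
remaining case $\Delta_Q$ is bounded below, and the inequality holds because its left
side is bounded.

Finally, suppose that $P_{f,\mu}=P_{\tilde f,\tilde\mu}$. All the moments agree, so
$f=\tilde f$. The laws of $X$ and $\tilde X$ have compact support in $C(\T)$, so they
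agree by the Stone--Weierstrass theorem. Letting $j\to\infty$ in \eqref{eq:T} shows
that the continuous map $(\phi,Z)\mapsto(f+Z)\circ\phi^{-1}$ is injective on its
compact domain. Hence $\mu=\tilde\mu$.\qed

\subsection{Proof of Theorem \ref{th:lower}}

For a law $\pi$ on deformations, not necessarily centered, we write $P_{f,\pi}$ for the
law of an observation with $Z=0$. The next lemma turns a hidden change in the mean
deformation into a hidden change in the pattern.

\begin{lemma}\label{lem:center}
Let $s\ge\beta$, $\|f\|_{C^s}<A$ and $C_1>0$. If $s=\beta$, let $B$ be large enough in
terms of $C_1$. There are $\tau_0,\lambda_0>0$ with the following property. Let
$\pi_+$ and $\pi_-$ be finitely supported laws on maps $\phi$ such that $\phi-\id$ is
periodic, $\|\phi-\id\|_{C^s}\le C_1$ and $\|\phi-\id\|_\infty\le\tau_0$. For
$0<\lambda\le\lambda_0$, put
\[
\chi=\id+\lambda\,(\E_{\pi_-}\phi-\E_{\pi_+}\phi),\qquad \tilde f=f\circ\chi^{-1}.
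\]
Then $\tilde f\in\cF$, and there are $\mu,\tilde\mu\in\cM$, with $Z=0$, such that
\[
P_{\tilde f,\tilde\mu}-P_{f,\mu}=\lambda\,(P_{f,\pi_-}-P_{f,\pi_+}).
\]
\end{lemma}

\begin{proof}
Let $\phi_*=2\,\id-\E_{\pi_+}\phi$ and $\mu=\frac12\pi_++\frac12\delta_{\phi_*}$. This
law is centered. For $\lambda\le1/2$, the measure $\mu+\lambda(\pi_--\pi_+)$ is a
probability with mean $\chi$. Let $\tilde\mu$ be its image under
$\phi\mapsto\phi\circ\chi^{-1}$. Then $\tilde\mu$ is centered, and the identity between
the laws follows from $\tilde f\circ(\phi\circ\chi^{-1})^{-1}=f\circ\phi^{-1}$.

By (H2), the maps $\phi$, $\phi_*$ and $\chi$ are close to $\id$ in $C^1$ when $\tau_0$
is small, so they are diffeomorphisms. By (H1), all the maps charged by $\mu$ and
$\tilde\mu$ differ from $\id$ by a function bounded in $C^s$ in terms of $C_1$, and
this function is uniformly $O(\tau_0)$. They thus belong to $\cD$, by (H2) if $s>\beta$
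and by (H2) and the choice of $B$ if $s=\beta$. Finally
$\|\chi^{-1}-\id\|_{C^s}\le C\lambda$, and the chain rule gives
$\|\tilde f\|_{C^s}\le(1+C\lambda)\|f\|_{C^s}\le A$ for small $\lambda$.
\end{proof}

\noindent\emph{Part (a) when $B_Z>0$.}
Let $t\in\R^d$ be small. Under $\mu$, take $Z=0$ and $\phi=\id\pm t$ with equal
probabilities. Put $\tilde f=\frac12(f(\cdot-t)+f(\cdot+t))$, which belongs to $\cF$.
Under $\tilde\mu$, take $\tilde\phi=\id$ and
$\tilde Z=\pm\frac12(f(\cdot-t)-f(\cdot+t))$ with equal probabilities. The two images
have the same law. We have $\|\tilde Z\|_{C^\beta}\le B_Z$, by (H2) if $s>\beta$, and as
soon as $B_Z\ge\|f\|_{C^\beta}$ if $s=\beta$. The $\ell$th Fourier coefficient of
$\tilde f$ is that of $f$ multiplied by $\cos(2\pi\,\ell\cdot t)$. Since $f$ is not
constant, $t$ can be chosen so that $\tilde f\ne f$.

\medskip\noindent\emph{Part (a) when $d\ge2$.}
After permuting the coordinates, we may choose $y_0$ with $\partial_1f(y_0)\ne0$. Then
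$\Theta=(f,x_2,\dots,x_d)$ is a $C^s$ chart around $y_0$. Let $w$ be smooth, compactly
supported in the range of the chart, and equal to one at $\Theta(y_0)$. For small
$\tau>0$, define $\sigma=\Theta^{-1}\circ(\id+\tau w\,e_2)\circ\Theta$ in the chart,
where $e_2$ is the second basis vector. Extend $\sigma$ periodically, and by the
identity elsewhere. Then $f\circ\sigma=f$ and $\sigma(y_0)\ne y_0$. The function
$\sigma-\id$ is bounded in $C^s$ independently of $\tau$, and it is uniformly
$O(\tau)$.

Choose a smooth $\phi_0$, with $\phi_0-\id$ periodic and
$\|\phi_0-\id\|_{C^s}\le\tau$, such that
\[
\nabla f(y_0)\cdot\bigl(\phi_0(\sigma(y_0))-\phi_0(y_0)\bigr)\ne0 .
\]
If $\phi_0=\id$ does not satisfy this, add to it a small bump at $\sigma(y_0)$ in the
direction $\nabla f(y_0)$. Apply Lemma~\ref{lem:center} with $\pi_+=\delta_{\phi_0}$
and $\pi_-=\delta_{\phi_0\circ\sigma}$. Since $f\circ\sigma^{-1}=f$, we have
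$P_{f,\pi_+}=P_{f,\pi_-}$, and so $P_{\tilde f,\tilde\mu}=P_{f,\mu}$. For small
$\lambda$, the last display gives $f(\chi(y_0))\ne f(y_0)=\tilde f(\chi(y_0))$.

\medskip\noindent\emph{Part (b).}
Changing the sign of the data if necessary, assume that $f'>0$ on $I$. Fix an interior
point $y_0$ of $I$, and put $v_0=f(y_0)$. Let $F$ be the inverse of $f|_I$. Choose $r>0$
such that $I_r=[v_0-2r,v_0+2r]$ lies in the interior of $f(I)$. Let $w$ be smooth,
supported in $I_r$ and equal to one on $[v_0-r,v_0+r]$. Let $b$ be a smooth function on
$\T$, supported in the interior of $I$ and equal to one on $F(I_r)$.

For a small $\tau\in(0,r]$ and a sign $\omega\in\{-1,1\}$, put
\[
F_\omega(v)=F(v)+\omega\,(\tau/k)^s\,w(v)\cos\bigl(\pi k(v-v_0)/\tau\bigr).
\]
The added term is bounded in $C^s$ independently of $\tau$ and $k$, and it is
$O(\tau^{s-1})$ in $C^1$. So $F_\omega$ is a diffeomorphism from $f(I)$ onto $I$, and
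$F_\omega(I_r)=F(I_r)$. Let $f_\omega$ be equal to $F_\omega^{-1}$ on $I$ and to $f$
elsewhere on $\T$, and set
\[
X_t=f_\omega+t\,b,\qquad 0\le t\le\tau .
\]
For small $\tau$, $X_t$ is increasing on $I$ and coincides with $f$ near the ends of
$I$. Define $\phi_t=(X_t|_I)^{-1}\circ f$ on $I$, and $\phi_t=\id$ elsewhere on $\T$.
Then $X_t=f\circ\phi_t^{-1}$. By (H1), $\phi_t-\id$ is bounded in $C^s$ independently of
$\tau$ and $k$, and it is uniformly $O(\tau)$. We fix $\tau$ and $\lambda$, independent
of $k$, so that Lemma~\ref{lem:center} applies to laws on these maps. Since $b=1$ at
$F_\omega(v_0-t)$,
\begin{equation}\label{eq:phit}
\phi_t(y_0)=F_\omega(v_0-t)=F(v_0-t)+\omega\,(\tau/k)^s\cos(\pi kt/\tau).
\end{equation}

Let $t=\tau S/k$, where $S$ is binomial with parameters $k$ and $1/2$. Let $\pi_+$ and
$\pi_-$ be the laws of $\phi_t$ given that $S$ is even and odd, respectively. By
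\eqref{eq:phit},
\[
\E_{\pi_-}\phi(y_0)-\E_{\pi_+}\phi(y_0)=R_0-2\omega\,(\tau/k)^s,
\]
where $R_0$ does not depend on $\omega$. For one of the two signs we therefore have
$|\chi(y_0)-y_0|\ge2\lambda(\tau/k)^s$. The point $\chi(y_0)$ is within $O(\tau)$ of
$y_0$, so it lies in $I$, and
\[
|\tilde f(\chi(y_0))-f(\chi(y_0))|=|f(y_0)-f(\chi(y_0))|\ge c\,k^{-s}.
\]

It remains to bound the total variation. Put $a=\tau\|b\|_2/\varepsilon$. The likelihood
ratio of the observation with signal $X_t$, relative to that with signal $X_0$, is
\[
\exp\Bigl(\frac{aS}{k}\,U-\frac{a^2S^2}{2k^2}\Bigr)
=\sum_{l\ge0}\Bigl(\frac{aS}{k}\Bigr)^l\frac{\mathrm{He}_l(U)}{l!}.
\]
Here $U$ is standard normal under the reference law, and the Hermite polynomials
$\mathrm{He}_l$ are orthogonal with $\E\,\mathrm{He}_l(U)^2=l!$. Since
$\sum_i(-1)^i\binom ki i^l=0$ for $l<k$, the two conditional laws of $S/k$ have the same
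moments of order less than $k$. Their other moments lie in $[0,1]$. By the
Cauchy--Schwarz inequality,
\[
\mathrm{TV}(P_{f,\pi_+},P_{f,\pi_-})^2\le\sum_{l\ge k}\frac{a^{2l}}{l!}
\le e^{a^2}\frac{a^{2k}}{k!}.
\]
Lemma~\ref{lem:center} completes the proof.\qed

\subsection{Proof of Theorem \ref{th:curves}}

\emph{Part (a).}
We first show that $\phi\mapsto f\circ\phi^{-1}$ is injective on the increasing
homeomorphisms of $\R$ for which $\phi-\id$ is periodic and bounded by $3/8$. If
$f\circ\phi_1^{-1}=f\circ\phi_2^{-1}$, then $\sigma=\phi_1^{-1}\circ\phi_2$ satisfies
$f\circ\sigma=f$ and $|\sigma-\id|<1$. The maximizers of $f$ on $\R$ differ by integers,
so $\sigma$ fixes each of them. Suppose that $\{\sigma\ne\id\}$ has a connected
component. It is a bounded interval, and under iteration of $\sigma$ all its points
converge to the same endpoint. Then $f$ is constant on it, which is excluded. Hence
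$\phi_1=\phi_2$.

Suppose now that $\rho=0$. As before, $X$ and $\tilde X$ have the same law. In
particular $f\circ\phi_0^{-1}=\tilde f\circ\tilde\phi_0^{-1}$ for some
$\phi_0,\tilde\phi_0\in\cD$. Thus $\tilde f=f\circ\chi^{-1}$, where
$\chi=\tilde\phi_0^{-1}\circ\phi_0$ satisfies $|\chi-\id|\le1/4$, and
$\tilde X=f\circ(\tilde\phi\circ\chi)^{-1}$. The injective map above is a homeomorphism
from the compact set $\cD\cup(\cD\circ\chi)$ onto its image. So $\tilde\phi\circ\chi$
and $\phi$ have the same law. Taking expectations gives $\chi=\id$, that is,
$\tilde f=f$. Part (a) follows from the compactness of $\cF\times\cM\times\cM$ and the
continuity of $\rho$.

\medskip\noindent\emph{Part (b).}
By compactness, it suffices to prove the bound on a neighborhood of a given $y_0\in I$.
We may assume that $f'(y_0)>0$. By part (a), we may also assume that
$\|\tilde f-f\|_\infty$ is smaller than any prescribed constant, since otherwise $\rho$
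is bounded below and the bound is trivial. By (H2), there are then $c>0$ and
$r\in(0,1/8)$ such that $u'\ge c$ on $[y_0-4Br,y_0+4Br]$ for both $u=f$ and
$u=\tilde f$. We write $u^{-1}$ for the inverse of $u$ on this interval.

\emph{A coarse registration.} By the injectivity proved above,
$f\circ\phi^{-1}\mapsto\phi(y_0)$ is a continuous function on a compact subset of
$C(\T)$. By the Stone--Weierstrass theorem, it is within $r/2$ of a fixed real
polynomial $\Pi$ in finitely many Fourier coefficients. Since $\Pi$ is uniformly
continuous on bounded sets and $\tilde f$ is close to $f$,
\[
|\Pi(u\circ\phi^{-1})-\phi(y_0)|\le r\qquad\text{for all }\phi\in\cD,\ u\in\{f,\tilde f\}.
\]

\emph{An unbiased statistic for $u^{-1}$.} Let $w$ be smooth, equal to one on
$[-2r,2r]$ and supported in $[-3r,3r]$. Let $w_0$ be smooth, equal to one near
$f(y_0)$, and compactly supported in the interior of $f([y_0-r/B,y_0+r/B])$. As
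$\tilde f$ is close to $f$, this support also lies in $\tilde f([y_0-r/B,y_0+r/B])$.
For $|t|\le k$, put $g(v)=w_0(v)e^{itv}$ and $g_1(v)=\int_0^vg$, and define
\[
S[X]=-\int_\R g_1(X(x))\,\frac{\partial}{\partial x}\Bigl(x\,w\bigl(x-\Pi(X)\bigr)\Bigr)\,dx .
\]
Let $X=u\circ\phi^{-1}$. An integration by parts gives
\[
S[X]=\int_\R g(X(x))\,X'(x)\,x\,w\bigl(x-\Pi(X)\bigr)\,dx .
\]
Where the factor $w$ is nonzero, we have $|\phi^{-1}(x)-y_0|\le4Br$, so $X$ is
increasing there. If in addition $g(X(x))\ne0$, then $|\phi^{-1}(x)-y_0|\le r/B$, and
the factor $w$ equals one. The change of variable $v=X(x)$ therefore gives
$S[X]=\int g(v)\,\phi(u^{-1}(v))\,dv$. By centering,
\begin{equation}\label{eq:fourier}
\E S[X]-\E S[\tilde X]=\int\Xi(v)\,e^{itv}\,dv,\qquad
\Xi=w_0\,(f^{-1}-\tilde f^{-1}).
\end{equation}

\emph{Polynomial approximation.} The variable $x$ in the definition of $S$, and the
values of $X$, $X_{[K]}$ and $\Pi(X)$, all stay in a fixed bounded interval. The images
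and $g_1$ are Lipschitz with bounded constants. Replacing $X(x)$ by $X_{[K]}(x)$, with
$K=k^{s+1}$, thus changes $S$ by at most $Ck^{-s-1}$.

Next, restrict the Fourier integral of $w_0$ to the frequencies in $[-k,k]$, and
replace each exponential by its Taylor polynomial of degree $\lceil Ck\rceil$. This
shows that, on the bounded interval, $g$ is within $Ck^{-s-1}$ of a polynomial of degree
at most $Ck$ whose coefficients have absolute sum at most $e^{Ck}$. The same then holds
for $g_1$. By the same argument it holds for $z\mapsto w(x-z)+xw'(x-z)$, uniformly in
$x$.

Substituting these polynomials, we find that $S$ is uniformly within $Ck^{-s-1}$ of a
combination, of total weight at most $e^{Ck}$, of products of at most $Ck$ linear forms.
Each form has $H^1$ norm at most $Ck^{2s+2}$. By \eqref{eq:Delta}, \eqref{eq:dual} and
\eqref{eq:fourier},
\[
\sup_{|t|\le k}\Bigl|\int\Xi(v)\,e^{itv}\,dv\Bigr|\le Ck^{-s-1}+k^{Ck}\rho .
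\]

\emph{Conclusion.} The function $\Xi$ is bounded in $C^s(\R)$ by (H1). Convolve it with
a Schwartz kernel, rescaled so that its Fourier transform equals one on $[-k/2,k/2]$ and
vanishes outside $[-k,k]$. The result differs from $\Xi$ by at most $Ck^{-s}$, and by
Fourier inversion it is bounded by $Ck$ times the last supremum. Hence
$\|\Xi\|_\infty\le Ck^{-s}+k^{Ck}\rho$. For $y$ near $y_0$ and $v=f(y)$, we have
$w_0(v)=1$, and so
\[
|\tilde f(y)-f(y)|=\bigl|\tilde f(f^{-1}(v))-\tilde f(\tilde f^{-1}(v))\bigr|
\le C\,|\Xi(v)| .
\]
This proves part (b).\qed

\end{document}
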